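\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}
\title{L\'evy flights with an arbitrary invariant density: Langevin and L\'evy--Schr\"odinger dynamics compared}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every non-deterministic L\'evy noise on the line and every positive $C^1$ probability density function (pdf), exactly one continuous drift gives a non-exploding Langevin process with that invariant pdf. The process converges to it from every starting point. No tail, moment or symmetry assumption is needed. The convergence is exponential, at an explicit rate, when the tails of the pdf are dominated by those of the noise. For symmetric noise we compare this process with the topological (L\'evy--Schr\"odinger) flight that has the same pdf. In the mean square sense the Langevin process is never the slower of the two. For the Cauchy pdf it relaxes exponentially, while the topological flight relaxes like $1/(t\ln t)$.
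\end{abstract}

\noindent PACS numbers: 05.40.Fb, 02.50.Ey, 05.10.Gg

\section{Motivation}

A L\'evy flight can be confined in two ways. Adding a deterministic force to the noise gives a Langevin equation. Letting the jump rates depend on an energy landscape gives the topological flights of Brockmann and Sokolov \cite{BS}. The two prescriptions agree for Brownian noise and differ once there are jumps.

Garbaczewski \cite{G} described topological flights by L\'evy--Schr\"odinger semigroups. He argued that, generically, a stationary pdf of either dynamics is also stationary for a dynamics of the other kind. The evidence was three Cauchy-driven examples. Which dynamics reaches the common pdf faster was left open (problem (v) in Section 3.2.3 of \cite{G}). In a numerical example of \cite{GS} the topological flight lagged behind. For later work on the two scenarios see \cite{GS2,GZ}, and for the theory of ground state transformed processes see \cite{KL}.

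The difficult half of the correspondence is the Langevin one. A formula for the drift has been known since Eliazar and Klafter \cite{EK}; see also \cite{S}. It solves the stationary Fokker--Planck equation, whose rigorous forms are studied in \cite{BO,KMS}. This does not show that the process exists for all times, preserves the pdf, or converges to it.

Oechsler \cite{O} posed the problem for a general L\'evy process. He proved infinitesimal invariance in general. He obtained invariance and convergence for compound Poisson noise with positive jumps and certain exponentially decaying pdfs on a half-line. An extension to heavy tails is in \cite{BL}, and targets arising in generative modelling are treated in \cite{DLS}. For $\mu$-stable noise in $\R^d$, Huang, Majka and Wang \cite{HMW} proved non-explosion and exponential ergodicity. Their pdfs are radial, are $O(|x|^{-d-\mu})$, and obey further sign and growth conditions on their derivatives.

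We work on the line, as in \cite{G}, and remove the restrictions on both the noise and the tails. Theorem 1 answers the question of \cite{EK,O} for all L\'evy noises and all positive $C^1$ pdfs. Together with Theorem 2 it replaces the ``generically'' of \cite{G} by a proof. Theorem 3 settles the comparison of speeds in the mean square sense. Theorem 4 shows that the difference need not fade near equilibrium, contrary to the expectation in \cite{G,GS}.

Section 2 isolates the Brownian facts that we imitate. Section 3 contains the general theory, and Section 4 the Cauchy examples.

\section{Brownian guide: the distribution function as a martingale}

Throughout, $\rho_*$ is a pdf on $\R$ and
\[
m(dx)=\rho_*(x)\,dx,\qquad F(x)=m((-\infty,x]),\qquad \bar F=1-F,\qquad \theta=\rho_*^{1/2}.
\]
For noise with generator $D\partial^2$, the drift that produces $\rho_*$ is $b=D\rho_*'/\rho_*$. The same process is the ground state transform of the Schr\"odinger semigroup with potential $D\theta''/\theta$.

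Two classical facts stand behind this. First, $DF''-bF'=0$, so $F$ is a martingale along the diffusion with the \emph{reversed} drift $-b$. Second, the process cannot explode, because its scale function diverges at both ends:
\[
R^2\le \int_0^R\rho_*\,dx\,\int_0^R\rho_*^{-1}\,dx .
\]
The first fact survives for any L\'evy noise. The second has no direct counterpart, since a jump process has no explicit scale function. We replace it by an argument based on the Hardy--Littlewood maximal inequality.

\section{L\'evy flights with a prescribed invariant pdf}

\subsection{The noise, its generator and the drift}

Let $Z$ be a L\'evy process with generator
\begin{equation}
Af(x)=Df''(x)+\int\big[f(x+z)-f(x)-zf'(x)1_{|z|\le1}\big]\,\nu(dz),
\end{equation}
where $D\ge0$ and $D$, $\nu$ do not both vanish. A linear drift of the noise can be absorbed in the force. Let $\check A$ be the generator of $-Z$, and let
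\[
h(R)=\frac{D}{R^2}+\int\min\Big(1,\frac{z^2}{R^2}\Big)\nu(dz).
\]
This is the function of Pruitt \cite{P} without its drift term. It tends to $0$ as $R\to\infty$.

For continuous $b$, the Langevin equation
\begin{equation}\label{lang}
X_t=x+\int_0^tb(X_s)\,ds+Z_t
\end{equation}
is, path by path, an ordinary differential equation for $X-Z$. Locally it has a largest and a smallest solution. They are monotone limits of solutions with Lipschitz drifts, hence adapted. By the \emph{Langevin process} we mean the largest solution. It is Markov and nondecreasing in $x$, and we write $P_t$ for its semigroup. If $b$ is locally Lipschitz, it is the only solution.

For a positive $C^1$ pdf define the continuous function
\begin{equation}\label{drift}
b=\frac{\check AF}{\rho_*}.
\end{equation}
This is the drift of \cite{EK,O}, written through $F$. If $\rho_*$ is bounded and $C^2$, then $b$ is $C^1$. Put $\psi(p)=\sqrt{p(1-p)}$ and $\kappa=\inf_y\kappa(y)$, where
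\begin{equation}\label{kappa}
\kappa(y)=\frac{D\rho_*(y)^2}{4F(y)^2\bar F(y)^2}
+\frac12\int\Bigg(\sqrt{\frac{F(y-z)}{F(y)}}-\sqrt{\frac{\bar F(y-z)}{\bar F(y)}}\,\Bigg)^2\nu(dz).
\end{equation}

\subsection{The Langevin scenario}

\begin{theorem}
Let $\rho_*$ be any strictly positive $C^1$ pdf, and let $b$ be given by \eqref{drift}.
\begin{enumerate}
\item[(a)] Almost surely no solution of \eqref{lang} explodes, and $\rho_*$ is invariant for the Langevin process. No other continuous drift has these two properties.
\item[(b)] For every $x$, $\sup_y|\Prob_x(X_t<y)-F(y)|\to0$ as $t\to\infty$. Moreover,
\begin{equation}\label{rate}
|\Prob_x(X_t<y)-F(y)|\le e^{-\kappa t}\,\frac{\psi(F(y))}{\psi(F(x))}.
\end{equation}
We have $\kappa>0$ if, for some $C$ and all large $y$,
\begin{equation}\label{tails}
\bar F(y)\le C\nu((y,\infty)),\qquad F(-y)\le C\nu((-\infty,-y)).
\end{equation}
\item[(c)] If $b$ is locally Lipschitz, then $P_t(x,\cdot)\to m$ in total variation for every $x$. If also $\kappa>0$, this convergence is exponentially fast.
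\end{enumerate}
\end{theorem}

We use time reversal in the manner of Siegmund \cite{Si}; see \cite{BHL} for linear L\'evy-driven equations. On $[0,t]$ the process $\hat Z_s=Z_t-Z_{(t-s)-}$ has the law of $Z$. Read backwards, solutions of \eqref{lang} are exactly the solutions of
\begin{equation}\label{dual}
Y_s=y-\int_0^sb(Y_u)\,du-\hat Z_s .
\end{equation}
The generator of \eqref{dual} is $\check A-b\partial$. For $\varphi\in C^2(0,1)$ bounded and any drift $c$, definition \eqref{drift} gives the chain rule
\begin{align}
(\check A-c\partial)(\varphi\circ F)(y)={}&\varphi'(p)\rho_*(y)\big(b(y)-c(y)\big)+D\rho_*(y)^2\varphi''(p)\nonumber\\
&+\int\big[\varphi(p_z)-\varphi(p)-\varphi'(p)(p_z-p)\big]\nu(dz),\label{chain}
\end{align}
where $p=F(y)$ and $p_z=F(y-z)$.

\subsubsection{An escape bound}

The drift \eqref{drift} can be arbitrarily large and need not point inwards. The next estimate contains no bound on it, nor on $\rho_*$ or $\rho_*'$.

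\begin{lemma}
Let $x\in\R$ and $R,t>0$. Outside an event of probability at most
\begin{equation}\label{escape}
200\,t\,h(R)\left[\frac1{F(x+R)-F(x)}+\frac1{F(x)-F(x-R)}\right],
\end{equation}
every solution of \eqref{lang} stays in $(x-3R,x+3R)$ during $[0,t)$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat a first exit on the right. Let $I=[x-3R,x+3R]$.

\emph{Step 1: a trap.} Fix $\eta>0$ and a bounded Lipschitz function $c_0$ with $b<c_0\le b+\eta$ on $I$. Let $X^K$ start at $x$ and solve \eqref{lang} with the drift
\[
c_K(y)=c_0(y)+K(y-x-2R)_+ .
\]
Suppose that some solution $X$ with drift $b$ first leaves the interior of $I$ on the right, at a time $\tau<t$. The difference $X^K-X$ is continuous. Before $\tau$, its right derivative is positive whenever it vanishes. Hence $X^K_\tau\ge x+3R$ for every $K\ge 0$.

By right continuity of $Z$ there is $\delta\in(0,t-\tau)$, independent of $K$, such that $X^K\ge x+5R/2$ on $[\tau,\tau+\delta]$. Therefore
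\[
X^K_t\ge x+Z_t-t\|c_0\|_\infty+K\delta R/2\longrightarrow\infty\qquad(K\to\infty).
\]
By Fatou's lemma it suffices to bound $\Prob(X^K_t>x+2R)$ uniformly in $K$.

The flow of $X^K$ is an increasing homeomorphism of $\R$. So this probability equals $\Prob(Y_t<x)$, where $Y$ solves \eqref{dual} with $c_K$ in place of $b$ and $Y_0=x+2R$.

\emph{Step 2: a good level.} Let $\ell(B)=\E\int_0^t1_B(Y_s)\,ds$, a measure of mass $t$. Put
\[
W(r)=\iint|F(y-z)-F(r)|\,1\{r\text{ lies between }y\text{ and }y-z\}\,\nu(dz)\,\ell(dy).
\]
Let $\Lambda$ be the image under $F$ of the measure $D\rho_*^2\,d\ell+W\,dm$. It is locally finite on $(0,1)$, because $F$ is bounded and locally Lipschitz and $\int\min(1,z^2)\,\nu(dz)<\infty$. By Lebesgue's differentiation theorem, for almost every $r$ the derivative of $\Lambda$ at $F(r)$ exists and equals $D\rho_*(r)\ell'(r)+W(r)$.

For a finite measure $\sigma$ let $\sigma^*(r)=\sup_{u>0}\sigma([r-u,r+u])/2u$. The maximal inequality on the line says that $\{\sigma^*>a\}$ has length at most $2\sigma(\R)/a$. Hence
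\[
\ell^*(r)\le 5t/R\quad\text{and}\quad m^*(r)\le5/R
\]
hold on a subset of $(x+R,x+2R)$ of length at least $R/5$. Choose $r$ in this subset at which the differentiation formula holds, and put $q=F(r)$.

If $r$ lies between $y$ and $y-z$, both points belong to $J_z=[r-|z|,r+|z|]$. Thus
\[
W(r)\le\int\ell(J_z)\,m(J_z)\,\nu(dz)\le t\int\min(1,10|z|/R)^2\,\nu(dz).
\]
Also $D\rho_*(r)\ell'(r)\le25Dt/R^2$. Consequently
\begin{equation}\label{level}
\Lambda'(q)\le100\,t\,h(R).
\end{equation}

\emph{Step 3: a test function with a corner at that level.} For small $\varepsilon$ choose $\varphi\in C^2[0,1]$ with $-1\le\varphi'\le0$ and $\varphi''\le\varepsilon^{-1}1_{[q-\varepsilon,q+\varepsilon]}$, such that
\[
\varphi'=0\text{ on }[0,F(x-R)],\quad \varphi'=-1\text{ on }[F(x),q-\varepsilon],\quad \varphi=0\text{ on }[q+\varepsilon,1].
\]
Then $g=\varphi\circ F$ is nonnegative and $g(x+2R)=0$. On $(-\infty,x]$ we have $g\ge F(x+R)-F(x)$. The derivative $g'$ is supported in $[x-R,x+2R]$, where $|b-c_K|\le\eta$.

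The bracket in \eqref{chain} is the integral of $\varphi''(u)|p_z-u|$ over $u$ between $p$ and $p_z$. So Dynkin's formula gives
\[
\E g(Y_t)\le \eta t\max_I\rho_*+\varepsilon^{-1}\Lambda([q-\varepsilon,q+\varepsilon]).
\]
Let $\varepsilon\to0$ and use \eqref{level}:
\[
\big(F(x+R)-F(x)\big)\,\Prob(Y_t<x)\le\eta t\max_I\rho_*+200\,t\,h(R).
\]
This is uniform in $K$, and $\eta$ is arbitrary.
\end{proof}

As $R\to\infty$, the bound \eqref{escape} tends to zero. Solutions from integer points therefore never explode, and by monotonicity neither do any others.

\subsubsection{Invariance and approach to equilibrium}

Let $Y$ now be the smallest solution of \eqref{dual}. If it explodes, at a time $\zeta$, it tends to $+\infty$ or to $-\infty$, and we keep it at that value. We claim that almost surely
\begin{equation}\label{sieg}
X_t\ge y\iff Y_t\le x .
\end{equation}
Two solutions of the same equation differ by a continuous function. They can change order only by meeting, and at a meeting point they can be glued together.

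If $X_t\ge y$, the reversed path of $X$ is a solution of the backward equation that starts at or above $y$. By minimality $Y$ stays at or below it, so $Y_t\le x$. Conversely, suppose that $Y_t\le x$ but $X_t<y$. Then the two paths meet. Gluing them gives a solution of \eqref{lang} from $x$ that ends at $y>X_t$, which contradicts maximality. This proves \eqref{sieg}.

Set $M_s=F(Y_s)$, with $F(-\infty)=0$ and $F(+\infty)=1$. Since $(\check A-b\partial)F=0$, the process $M$ stopped at the exit of $Y$ from $[-n,n]$ is a martingale. By bounded convergence $M$ itself is a martingale. By \eqref{sieg},
\begin{equation}\label{key}
\Prob_x(X_t<y)=\Prob\big(M_t>F(x)\big),\qquad \E M_t=F(y).
\end{equation}
Integrating the first identity against $m(dx)$ gives $\Prob_m(X_t<y)=\E M_t=F(y)$. Thus $\rho_*$ is invariant.

Suppose that a continuous drift $c$ also gives a non-exploding process with invariant pdf $\rho_*$. Let $g$ be smooth with $g'$ of compact support. Then $Ag+cg'$ is bounded, and Dynkin's formula gives $\int(Ag+cg')\,dm=0$. We also have
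\[
\int[g(x+z)-g(x)]\,m(dx)=\int g'(y)[F(y)-F(y-z)]\,dy ,
\]
whence $\int Ag\,dm=-\int g'\,\check AF\,dy$. So $\int g'\,(c-b)\,dm=0$ for every $g'\in C_c^\infty$, and $c=b$. This completes (a).

The bounded martingale $M$ has a limit $M_\infty$. Apply \eqref{chain} with $\varphi(p)=p^2$ to get $\E\int_0^\zeta\Gamma(Y_s)\,ds\le1$, where
\[
\Gamma(y)=2D\rho_*(y)^2+\int\big(F(y-z)-F(y)\big)^2\nu(dz).
\]
This function is continuous and strictly positive. Hence $Y$ cannot have a finite limit, and $M_\infty\in\{0,1\}$. By \eqref{key}, $\Prob_x(X_t<y)\to\Prob(M_\infty=1)=F(y)$. The convergence is uniform in $y$ because $F$ is continuous.

For the rate we use $\psi''=-1/(4\psi^3)$ and the identity
\[
\psi(u)-\psi(p)-\psi'(p)(u-p)=-\frac{\psi(p)}2\Bigg(\sqrt{\frac up}-\sqrt{\frac{1-u}{1-p}}\,\Bigg)^2 .
\]
With these, \eqref{chain} reads $(\check A-b\partial)(\psi\circ F)(y)=-\kappa(y)\psi(F(y))$. Stopping and Fatou's lemma give $\E\psi(M_t)\le e^{-\kappa t}\psi(F(y))$. Since
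\[
|1_{p>q}-p|\le\psi(p)/\psi(q)\qquad(0\le p\le1,\ 0<q<1),
\]
the bound \eqref{rate} follows from \eqref{key}.

The function $\kappa(y)$ is continuous and positive. For $y>0$, keeping only the jumps $z>y$ in \eqref{kappa} gives
\[
\kappa(y)\ge\tfrac12\,\nu((y,\infty))\Big(\sqrt{\bar F(0)/\bar F(y)}-1\Big)^2 .
\]
Under \eqref{tails} this stays away from zero as $y\to\infty$. The same holds as $y\to-\infty$, which completes (b).

Some tail condition is needed for an exponential rate. For symmetric $\mu$-stable noise $h(R)$ is a multiple of $R^{-\mu}$. If $\bar F(y)\ge cy^{-\beta}$ for large $y$, with $\beta<\mu$, take $R$ in Lemma 1 to be a large multiple of $t^{1/(\mu-\beta)}$. Then the distance in (b) is at least a multiple of $t^{-\beta/(\mu-\beta)}$ for large $t$.

\subsubsection{Convergence in total variation}

Let $b$ be locally Lipschitz. We first find an open interval $J$ and a time $t_0$ such that the laws $P_{t_0}(x,\cdot)$, $x\in J$, dominate a common nonzero measure. For $\nu=0$ this is a classical property of nondegenerate diffusions. For $\nu\neq0$ we vary the time of one jump, a device used in \cite{NS,K}.

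Fix $z_0\ne0$ in the support of $\nu$. The drift is not $z_0$-periodic, for otherwise a translate of $m$ would be a second invariant law, contradicting (b). So $|b(x_0+z_0)-b(x_0)|=3a>0$ for some $x_0$. Choose $\eta<|z_0|/2$ such that, within distance $5\eta$ of each of the points $x_0$ and $x_0+z_0$, the drift differs by at most $a$ from its value at that point.

Split $Z$ into the sum of its jumps with sizes in $(z_0-\eta,z_0+\eta)$ and an independent remainder $Z'$. Take $t_0$ so small that $t_0|b|\le\eta$ on both neighbourhoods and that the event $\sup_{[0,t_0]}|Z'|\le\eta$ has positive probability. Condition on such a path $Z'$, and on there being exactly one of the selected jumps in $[0,t_0]$, of a given size. Its time $u$ is uniform on $[0,t_0]$.

If $|x-x_0|\le\eta$, the solution stays in the first neighbourhood before $u$ and in the second afterwards. By Gronwall's lemma its endpoint $\Psi(x,u)$ is Lipschitz in each variable, with a constant $C$ that does not depend on the conditioning. Comparing the drift integrals gives
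\[
|\Psi(x,0)-\Psi(x,t_0)|\ge at_0 .
\]
Let $J=\{x:|x-x_0|<\min(\eta,at_0/4C)\}$. The ranges of the maps $\Psi(x,\cdot)$, $x\in J$, contain a common interval of length $at_0/2$. On that interval the conditional law of $\Psi(x,u)$ dominates $(Ct_0)^{-1}$ times Lebesgue measure, because a $C$-Lipschitz map increases length by a factor of at most $C$. Averaging over the conditioning gives the common minorant.

By (b) and monotonicity in $x$, $P_t(x,J)\to m(J)>0$ uniformly on compact sets. The chain with kernel $P_{t_0}$ is therefore irreducible and aperiodic. It hits $J$ with probability at least $m(J)$ from every point, so it is Harris recurrent. An aperiodic Harris chain with an invariant probability converges to it in total variation from every point \cite[Theorem 13.3.3]{MT}. The distance to $m$ is nonincreasing in $t$, so the first claim of (c) follows.

Now let $\kappa>0$ and $N=1/\psi(F)$. For $v>2$ the set $\{N\le v\}$ is a compact interval, and $m(N>v)\le4/v^2$. Applying \eqref{rate} at its endpoints gives
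\[
\Prob_x(N(X_t)>v)\le2\big(1+e^{-\kappa t}N(x)\big)/v ,
\]
which is trivially true for $v\le2$ as well. Integration yields
\[
P_tN^{1/2}\le3+3e^{-\kappa t/2}N^{1/2}.
\]
For large $T$ we thus have $P_TN^{1/2}\le3+\frac12N^{1/2}$. For large $T$ the laws $P_T(x,\cdot)$ also have a common nonzero minorant on the compact set $\{N^{1/2}\le13\}$. By Harris' theorem \cite{HM}, these two conditions imply that $P_{nT}(x,\cdot)$ converges to $m$ geometrically in total variation, with a prefactor proportional to $1+N(x)^{1/2}$. Theorem 1 is proved.

\subsection{The semigroup (topological) route}

From now on $D=0$ and $\nu$ is symmetric. The topological flight jumps from $x$ to $x+z$ at the rate $\theta(x+z)\theta(x)^{-1}\nu(dz)$. Its energy form is
\begin{equation}
\cE_T(u)=\frac12\iint\big(u(x+z)-u(x)\big)^2\,\theta(x)\theta(x+z)\,\nu(dz)\,dx,
\end{equation}
defined on all $u\in L^2(m)$ for which it is finite. The following is an application of standard Dirichlet form theory \cite{FOT} and of the ground state representation \cite{FS}. We include it because it needs no bounds on the potential.

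\begin{theorem}
For every pdf $\rho_*$, the form $\cE_T$ generates a conservative self-adjoint Markov semigroup $Q_t$ with invariant pdf $\rho_*$. If $\rho_*$ is positive and continuous, $Q_t$ is the semigroup of a Hunt process, which is ergodic exactly when $\nu$ is not carried by a lattice $a\mathbb Z$. If $\rho_*$ is positive and $C^2$, then $\theta Q_t\theta^{-1}=\exp(-t\hat H)$, where $\hat H$ is the Friedrichs extension of $-A+\cV$ on $C_c^2$ and $\cV=A\theta/\theta$.
\end{theorem}

\begin{proof}
Since $\int\theta(x)\theta(x+z)\,dx\le1$, the domain contains all bounded Lipschitz functions. The form is closed by Fatou's lemma, it decreases under normal contractions, and $\cE_T(1)=0$. This proves the first claim.

Let $\rho_*$ be positive and continuous. Bounded functions are dense in the domain, by truncation. Smooth cut-offs $\chi(x/n)$ have energy $O(h(n))\to0$, so bounded functions of compact support are dense too.

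Mollifications of such a function converge to it in the form norm. For $|z|\le1$ this holds because the weights are locally comparable to constants. For $|z|>1$ it follows by bounded convergence. So $C_c^\infty$ is a core and the form is regular, and every regular Dirichlet form has an associated Hunt process \cite[Theorem 7.2.1]{FOT}.

Next, $\cE_T(u)=0$ exactly when $u$ is periodic under the closed group generated by the support of $\nu$. This gives the criterion for ergodicity.

Finally, let $\rho_*$ be $C^2$. Then $\cV\in L^2_{\rm loc}$, since $\theta\in C^2\cap L^2$. Write $\tilde u=u(x+z)$ and $\tilde\theta=\theta(x+z)$. Integrating the identity
\[
\theta\tilde\theta(\tilde u-u)^2=(\tilde\theta\tilde u-\theta u)^2-(\tilde\theta-\theta)(\tilde\theta\tilde u^2-\theta u^2)
\]
gives $\cE_T(u)=\int\theta u\,(-A+\cV)(\theta u)\,dx$ on the core $C_c^2$.
\end{proof}

So \emph{every} stationary pdf of a Langevin flight is stationary for a topological flight. In reverse, every positive $C^1$ stationary pdf of a topological flight belongs to exactly one Langevin flight with continuous drift.

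\subsection{Which dynamics is faster}

Scalar products and variances refer to $L^2(m)$. Define the excess energy
\begin{equation}
\cE_{\rm ex}(u)=\frac14\iint_{\theta(x)\theta(x+z)>0}\big(u(x+z)-u(x)\big)^2\big(\theta(x+z)-\theta(x)\big)^2\nu(dz)\,dx ,
\end{equation}
and the two rates
\[
g_T=\inf\frac{\cE_T(u)}{\Var u},\qquad g_L=\inf\frac{\cE_T(u)+\cE_{\rm ex}(u)}{\Var u}\ \ge\ g_T .
\]
By the spectral theorem, $g_T$ is the best constant in $\Var Q_tf\le e^{-2g_Tt}\Var f$.

\begin{theorem}
Consider a non-exploding Langevin process with a continuous drift and any invariant pdf $\rho_*$. Let $\cL$ be its generator in $L^2(m)$. For all $u$ in the domain of $\cL$,
\begin{equation}\label{dom}
-\langle\cL u,u\rangle\ge\cE_T(u)+\cE_{\rm ex}(u).
\end{equation}
Consequently, for all $f\in L^2(m)$ and $\omega>0$,
\begin{gather}
\Var P_tf\le e^{-2g_Lt}\Var f\le e^{-2g_Tt}\Var f,\label{gap}\\
\int_0^\infty e^{-\omega t}\langle f,P_tf\rangle\,dt\le\int_0^\infty e^{-\omega t}\langle f,Q_tf\rangle\,dt .\label{corr}
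\end{gather}
For stable noise and $\rho_*>0$ almost everywhere, \eqref{corr} is strict for every non-constant $f$.
\end{theorem}

\begin{proof}
Let $u$ be a difference of two bounded monotone functions. By stationarity,
\[
\langle u-P_tu,u\rangle=\tfrac12\int\E_x\big(u(X_t)-u(x)\big)^2\,m(dx).
\]
Dynkin's formula shows that $t^{-1}\Prob_x(X_t-x\in dz)$ tends vaguely to $\nu(dz)$ on $\R\setminus\{0\}$ as $t\downarrow0$. The function $u$ has countably many discontinuities. Hence, for almost every $x$, it is continuous at $x+z$ for $\nu$-almost every $z$. Fatou's lemma gives
\[
\liminf_{t\downarrow0}t^{-1}\langle u-P_tu,u\rangle\ge\frac12\iint\big(u(x+z)-u(x)\big)^2\rho_*(x)\,\nu(dz)\,dx .
\]
Since $\nu$ is symmetric, we may replace $\rho_*(x)$ by
\[
\tfrac12\big(\rho_*(x)+\rho_*(x+z)\big)=\theta(x)\theta(x+z)+\tfrac12\big(\theta(x+z)-\theta(x)\big)^2 .
\]
This proves \eqref{dom} for those $u$ in our class that lie in the domain of $\cL$.

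The class is dense in $L^2(m)$. The resolvent preserves it, because $X_t$ is nondecreasing in $x$. Its image under the resolvent is therefore a core of $\cL$, and Fatou's lemma extends \eqref{dom} to the whole domain.

Differentiating $\Var P_tf$ gives \eqref{gap}, first on the domain and then by density.

For \eqref{corr} put $u=(\omega-\cL)^{-1}f$, so that the left side is $\langle f,u\rangle$. By \eqref{dom},
\[
\langle f,u\rangle\ge\omega\|u\|^2+\cE_T(u)+\cE_{\rm ex}(u).
\]
The right side of \eqref{corr} is the supremum of $2\langle f,w\rangle-\omega\|w\|^2-\cE_T(w)$ over $w$. Taking $w=u$ shows that it is at least $\langle f,u\rangle+\cE_{\rm ex}(u)$.

For stable noise, $\cE_{\rm ex}(u)=0$ forces $u(x)=u(y)$ for almost all pairs with $\rho_*(x)\ne\rho_*(y)$. A pdf on $\R$ is not constant, so $u$ is constant, and then so is $f$.
\end{proof}

An operator and its adjoint have the same norm, so \eqref{gap} also bounds the decay of $\int(\rho(x,t)-\rho_*(x))^2\rho_*(x)^{-1}dx$. Inequality \eqref{corr} compares the stationary autocorrelation functions of all observables.

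Ordering Markov processes by their energy forms goes back to Peskun \cite{Pe}, and the benefit of irreversibility is known from \cite{HHS}. The form with weight $\rho_*(x)+\rho_*(y)$ is studied in \cite{WW}. Reversible jump processes with different balancing functions, the square root among them, are compared in \cite{LVZ}. The observation here is that the two scenarios of \cite{G} correspond to the arithmetic and the geometric mean of $\rho_*(x)$ and $\rho_*(y)$.

\section{Cauchy noise: exponential versus algebraic relaxation}

Take $\nu(dz)=dz/(\pi z^2)$ and the Cauchy family of \cite{G},
\[
\rho_*(x)=c_\alpha(1+x^2)^{-\alpha},\qquad\alpha\ge1 .
\]
For $\alpha=1$ the Langevin process is the Ornstein--Uhlenbeck--Cauchy process, with $b(x)=-x$. We measure relaxation by
\[
\delta_L(t)=\sup_{|f|\le1}\Var P_tf,\qquad \delta_T(t)=\sup_{|f|\le1}\Var Q_tf .
\]
The sign $\asymp$ denotes two-sided bounds with constants that depend only on $\alpha$.

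\begin{theorem}
For every $\alpha\ge1$ we have $\delta_L(t)\le\exp(-t/2\pi c_\alpha)$. On the other hand, as $t\to\infty$,
\[
\delta_T(t)\asymp\frac1{t\ln t}\quad(\alpha=1),\qquad
\delta_T(t)\asymp t^{-(2\alpha-1)/(2-\alpha)}\quad(1<\alpha<2).
\]
For $\alpha\ge2$ we have $g_T>0$.
\end{theorem}

\begin{proof}
\emph{The Langevin flight.} We have $1/\rho_*(x)+1/\rho_*(y)\ge(x-y)^2/2c_\alpha$. Hence
\[
\cE_T(u)+\cE_{\rm ex}(u)=\frac1{4\pi}\iint\big(u(x)-u(y)\big)^2\frac{\rho_*(x)+\rho_*(y)}{(x-y)^2}\,dx\,dy\ge\frac{\Var u}{4\pi c_\alpha},
\]
and \eqref{gap} applies.

\emph{The topological flight with $\alpha\ge2$.} Note that $\theta(x)=c_\alpha^{-1/2}\rho_*(x)(1+x^2)^{\alpha/2}$. For $|y|\le1$ we have $(x-y)^2\le2(1+x^2)^{\alpha/2}$. Keeping only these $y$ in $\cE_T$ gives $\cE_T(u)\ge c\Var u$.

\emph{Lower bound for $1\le\alpha<2$.} Put $\Theta(R)=\int_{-R}^R\theta\,dx$ and $v(R)=R^{\alpha-2}\Theta(R)$. For $R\ge3$ we have $\Theta(R)\asymp\ln R$ if $\alpha=1$, and $\Theta(R)\asymp1$ otherwise. Let $R_t=t\ln t$ or $R_t=t^{1/(2-\alpha)}$ respectively, so that $v(R_t)\asymp1/t$. The claim is that $\delta_T(t)\asymp R_t^{1-2\alpha}$.

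Let $f(x)=\chi(x/R)$, where $0\le\chi\le1$ is a fixed nonzero Lipschitz function supported in $[1,2]$. Then $\Var f\asymp R^{1-2\alpha}$ for large $R$. Pairs with one point in $[-R/2,R/2]$ contribute $O(R^{-1-\alpha}\Theta(R))$ to $\cE_T(f)$. By scaling, the remaining pairs contribute $O(R^{-2\alpha})$. Thus $\cE_T(f)\le Cv(R)\Var f$. The spectral theorem and Jensen's inequality give
\[
\Var Q_tf\ge e^{-2Ctv(R)}\Var f .
\]
Now take $R=R_t$.

\emph{Upper bound for $1\le\alpha<2$.} We prove a weak Poincar\'e inequality in the sense of \cite{RW}. Let $R\ge3$ and $r=R^{1-\alpha/2}$. For $|x|\le R$ and $|y|\le r$,
\[
(x-y)^2\le4R^{2-\alpha}(1+x^2)^{\alpha/2}.
\]
Let $\bar u$ be the mean of $u$ on $[-r,r]$ with weight $\theta$. Since $\Theta(r)\asymp\Theta(R)$,
\[
\cE_T(u)\ge c\,v(R)\int_{|x|\le R}(u-\bar u)^2\,dm .
\]
For $|u|\le1$ it follows that
\[
\Var u\le C\,\cE_T(u)/v(R)+C_1R^{1-2\alpha}.
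\]
Let $|f|\le1$ be non-constant and $w(t)=\Var Q_tf$, so that $0<w\le1$. Define $R(t)$ by $w(t)=KR(t)^{1-2\alpha}$, with $K\ge2C_1$ so large that $R(t)\ge3$. Then
\[
-w'=2\cE_T(Q_tf)\ge c\,v(R(t))\,w ,
\]
which means $R'\ge c'Rv(R)$. Integrating,
\[
c't\le\int_3^{R(t)}\frac{dR}{Rv(R)}\le\frac{C'}{v(R(t))}.
\]
So $R(t)$ is at least a fixed multiple of $R_t$ for large $t$, uniformly in $f$.
\end{proof}

For $1\le\alpha<2$ the two flights thus share their noise and their equilibrium, yet one relaxes exponentially and the other algebraically. This range includes pdfs of finite variance, namely those with $3/2<\alpha<2$. The reason is visible in the rates. A topological flight at a distant point $x$ returns to the centre at a rate of order $v(|x|)$, which tends to zero. The Langevin drift instead becomes stronger with distance.

\section{Conclusions and prospects}

On the line, the correspondence proposed in \cite{G} holds for all positive $C^1$ pdfs and all symmetric jump noises. Its Langevin half holds for every non-deterministic L\'evy noise, with convergence from every starting point. The two dynamics are ordered: the Langevin flight is never slower in the sense of \eqref{gap} and \eqref{corr}, and it can be exponentially fast when its partner is not.

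Theorem 3 uses the order of the line only to find a dense invariant class of almost everywhere continuous functions. For a locally Lipschitz drift on $\R^d$ the bounded continuous functions serve this purpose, so that theorem holds in every dimension.

Theorem 1 depends on the order of the line in an essential way. It does not cover the case $d\ge2$ of \cite{HMW}, nor the non-smooth half-line targets of \cite{O,BL}. We leave open its extension to arbitrary noise in higher dimensions, and convergence in total variation for drifts that are merely continuous.

\end{document}
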